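\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\frN{\mathfrak{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Parabolic estimates with one-dimensional constants]
{Schauder and Sobolev estimates with one-dimensional constants:
an analytic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov and Priola used the Poisson process to prove that the Schauder and
Sobolev estimates for the one-dimensional heat equation carry over,
constants included, to parabolic equations in any dimension whose
coefficients depend on time only. They asked for an analytic proof.
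We give a short one. It rests on an identity showing that the constants
do not grow when a single jump is added to the time integral of the
diffusion matrix. The same step, performed with finite convex
combinations, yields their general theorem on equations commuting with
a group of affine maps.
\end{abstract}

\maketitle

\section{Introduction}

This note contains an elementary proof of a theorem of Krylov and Priola
\cite[Theorem 3.1]{KP}. The theorem says that if the matrix $a(t)$ is at
least the identity, then the second directional derivatives of the
solution of
\begin{equation}\label{eq}
\partial_t u=a^{ij}(t)D_{ij}u+f,\qquad u(0,\cdot)=0,
\end{equation}
obey the H\"older and $L_p$ estimates of the one-dimensional heat
equation, with unchanged constants. The problem of proving this without
probability is posed in \cite{KP} and, for related estimates, in
\cite{P} and \cite{MMP}.

The idea is as follows. The solution depends on $a$ only through
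$A(t)=\int_0^t a(s)\,ds$, and the formula for it makes sense for every
nondecreasing matrix function $A$, continuous or not. Adding one jump to
$A$ replaces the solution operator by an average of its conjugates under
isometries, and this cannot increase the constants. For $A(t)=t\,ll^*$,
where $l$ is a unit vector, the equation is one-dimensional. Every $A$
that we need is a limit of this function with finitely many jumps added.

Section \ref{s2} recalls the one-dimensional estimates and the solution
formula. The theorem is stated and proved in Section \ref{s3}, where the
estimate of mixed derivatives also acquires a better constant.

Sections \ref{s4} and \ref{s5} are not needed for this proof. They show
that the same step gives the general theorem of \cite{KP} (Theorem 4.9
there, together with Theorem 4.6). The intermediate Theorem 4.4 of
\cite{KP} is bypassed and is not reproved, and we do not treat the
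extension to L\'evy operators. Numbers of statements in \cite{KP} refer
to the arXiv version of July 2016.

Shifting the free term, solving, shifting back and averaging is an idea
of Krylov \cite{K94,K96}, who shifted along Wiener integrals. The
shortest earlier argument known to us is of this kind. It is Priola's
proof of the $L_p$ estimate in \cite[Section 2.2]{P}, which splits off a
heat operator, as we do, and represents the remaining diffusion by a
stochastic integral. The proof in \cite{KP} uses Poisson shifts to add
finite differences to the equation. It then proceeds by induction on the
dimension, a decomposition of $a(t)$ into matrices of rank one, and
several compactness arguments.

Our proof descends from these: composed together, our jumps amount to a
Gaussian random walk. The simplification is that no process has to be
constructed or shown to converge. One jump costs one integration over
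$\bR^d$, and the only limit in Section \ref{s3} is taken in a scalar
exponential. Concentrating a part of the diffusion at grid points is
the familiar splitting method (cf.\ \cite{GK}), and averaging over
isometries is in the spirit of transference \cite{CW}. A different
elementary approach to dimension-free bounds appears in \cite{EGH}. It
gives explicit $L_p$ bounds for the whole generator of an autonomous
equation, rather than a comparison with one-dimensional constants.

We fix $T\in(0,\infty)$, $\alpha\in(0,1)$ and $p\in(1,\infty)$, sum over
repeated indices, and write $D_l^2=l^il^jD_{ij}$, $ll^*=(l^il^j)$ and
$$
[\phi]_{C^\alpha(\bR^d)}=\sup_{x\ne y}
\frac{|\phi(x)-\phi(y)|}{|x-y|^{\alpha}}.
$$
Matrices are real, symmetric, and ordered as quadratic forms. By
$\cD_d$ we denote the class called $B_c((0,T),C_0^\infty(\bR^d))$ in
\cite{KP}. It consists of the bounded real Borel functions $f(t,x)$ on
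$(0,T)\times\bR^d$ that are smooth in $x$, have each $x$-derivative
bounded, and vanish for $x$ outside some ball. We set $f=0$ at $t=0,T$.

\section{The one-dimensional estimates and the solution formula}
\label{s2}

A \emph{solution} of \eqref{eq} is a continuous function $u$ on
$[0,T]\times\bR^d$, of class $C^2$ in $x$, such that $u$, $Du$, $D^2u$
are bounded and
$$
u(t,x)=\int_0^t\big[a^{ij}(s)D_{ij}u(s,x)+f(s,x)\big]\,ds
\quad\text{for all }t,x.
$$
For $d=1$, $a=1$ and $f\in\cD_1$, the solution satisfies the classical
estimates
\begin{align}
\sup_t\,[D^2u(t,\cdot)]_{C^\alpha(\bR)}
&\le N_0(\alpha)\sup_t\,[f(t,\cdot)]_{C^\alpha(\bR)},\label{1H}\\
\|D^2u\|^p_{L_p((0,T)\times\bR)}
&\le N_p\|f\|^p_{L_p((0,T)\times\bR)}\label{1L}
\end{align}
(see \cite{K08,LSU,Li}). From now on $N_0(\alpha)$ and $N_p$ are any
constants for which these hold for all $f\in\cD_1$.

Let $A$ be a nondecreasing $d\times d$ matrix function on $[0,T]$,
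possibly with jumps. For $f\in\cD_d$ put
$\hat f(s,\xi)=\int e^{-ix\cdot\xi}f(s,x)\,dx$ and
\begin{equation}\label{R}
R_Af(t,x)=\frac1{(2\pi)^d}\int_0^t\!\int_{\bR^d}
e^{ix\cdot\xi}\,e^{-(A(t)-A(s))\xi\cdot\xi}\,\hat f(s,\xi)\,d\xi\,ds.
\end{equation}
Since $\sup_s|\hat f(s,\xi)|$ decays faster than any power of $|\xi|$,
the function $R_Af$ is smooth in $x$ with bounded derivatives, and $R_A$
commutes with differentiation in $x$.

For a matrix $c\ge0$ let $\gamma_c$ be the image of the measure
$(4\pi)^{-d/2}e^{-|y|^2/4}\,dy$ under $y\mapsto c^{1/2}y$. It has total
mass one and
\begin{equation}\label{gauss}
\int e^{iy\cdot\xi}\,\gamma_c(dy)=e^{-c\xi\cdot\xi}.
\end{equation}
Hence \eqref{R} can also be written as
\begin{equation}\label{R2}
R_Af(t,x)=\int_0^t\!\int f(s,x+y)\,\gamma_{A(t)-A(s)}(dy)\,ds.
\end{equation}
The following fact is standard.

\begin{lemma}\label{solve}
Let $a(t)\ge0$ be Borel with $\int_0^T\tr a\,dt<\infty$, let
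$A(t)=\int_0^ta(s)\,ds$, and let $f\in\cD_d$. Then $R_Af$ is the unique
solution of \eqref{eq}.
\end{lemma}

\begin{proof}
The function
$U(t,\xi)=\int_0^te^{-(A(t)-A(s))\xi\cdot\xi}\hat f(s,\xi)\,ds$ is
absolutely continuous in $t$, vanishes at $t=0$, and satisfies
$\partial_tU=-(a\xi\cdot\xi)U+\hat f$. It decays rapidly in $\xi$,
uniformly in $t$. Integrating in $t$ and inverting the Fourier transform,
we see that $R_Af$ is a solution.

Let $w$ be a solution with $f=0$. Fix $t$ and
$\zeta\in C_0^\infty(\bR^d)$, and put
$\zeta_s=\gamma_{A(t)-A(s)}*\zeta$ for $s\le t$. These are Schwartz
functions, each of their derivatives is bounded in $L_1$ uniformly in
$s$, and $\partial_s\zeta_s=-a^{ij}(s)D_{ij}\zeta_s$ in the integral
sense. The product rule, Fubini's theorem and integration by parts give
$$
\int w(t,x)\zeta(x)\,dx=\int_0^ta^{ij}(s)\int
(\zeta_sD_{ij}w-wD_{ij}\zeta_s)\,dx\,ds=0.
$$
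Thus $w=0$.
\end{proof}

\section{Equations in any dimension}\label{s3}

\begin{theorem}\label{main}
Let $a(t)$ be a Borel $d\times d$ matrix function on $(0,T)$ with
$a(t)\ge I$ and $\int_0^T\tr a\,dt<\infty$, and let $f\in\cD_d$. Then
\eqref{eq} has a unique solution $u$. For every $t$ we have
$u(t,\cdot)\in C^{2+\alpha}(\bR^d)$, and for all $i,j$ and all unit
vectors $l$,
\begin{align}
\sup_{t,x}|u|&\le T\sup_{t,x}|f|,\label{e0}\\
\sup_t\,[D_{ij}u(t,\cdot)]_{C^\alpha(\bR^d)}
&\le10N_0(\alpha)\sup_t\,[f(t,\cdot)]_{C^\alpha(\bR^d)},\label{e1}\\
\sup_{t,x}\,[D_l^2u(t,x+l\,\cdot)]_{C^\alpha(\bR)}
&\le N_0(\alpha)\sup_{t,x}\,[f(t,x+l\,\cdot)]_{C^\alpha(\bR)},\label{e2}\\
\|D_l^2u\|^p_{L_p((0,T)\times\bR^d)}
&\le N_p\|f\|^p_{L_p((0,T)\times\bR^d)}.\label{e3}
\end{align}
\end{theorem}

This contains Theorem 3.1 of \cite{KP}. There the factor $10$ in
\eqref{e1} is a constant $N'(\alpha)>24\cdot16^{1/\alpha}$. Uniqueness
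is asserted there among functions satisfying the estimates. By
\eqref{e0}, \eqref{e1} and interpolation, such functions have bounded
$Du$ and $D^2u$, so they belong to our class.

We treat \eqref{e2} and \eqref{e3} together. Fix $l$, and let either
$$
\|v\|=\sup_{t,x}\,[v(t,x+l\,\cdot)]_{C^\alpha(\bR)},\qquad N=N_0(\alpha),
$$
or
$$
\|v\|=\|v\|_{L_p((0,T)\times\bR^d)},\qquad N=N_p^{1/p}.
$$
In both cases:
\begin{enumerate}
\item[(a)] $v(t,x)$ and $v(t,x+b(t))$ have the same seminorm for every
step function $b$;
\item[(b)] $\|\int v_y\,\gamma(dy)\|\le\sup_y\|v_y\|$ if $\gamma$ is a
measure of mass one and $v_y(t,x)$ is bounded and Borel in $(y,t,x)$
(Minkowski's inequality);
\item[(c)] $\|v\|\le\liminf\|v_n\|$ if $v_n\to v$ pointwise (Fatou's
lemma in the second case).
\end{enumerate}
Call a nondecreasing matrix function $A$ \emph{admissible} if
$$
\|D_l^2R_Af\|\le N\|f\|\quad\text{for all }f\in\cD_d.
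$$

\begin{lemma}\label{jump}
Let $A$ be admissible, let $c\ge0$ be a matrix, and let $\chi$ be the
indicator of an interval $[\tau,T]$. Then $A+c\chi$ is admissible.
\end{lemma}

\begin{proof}
Put $S_yv(t,x)=v(t,x+\chi(t)y)$. Passing from $R_A$ to $S_yR_AS_{-y}$
multiplies the integrand in \eqref{R} by
$e^{i(\chi(t)-\chi(s))y\cdot\xi}$. For $s\le t$ the number
$\chi(t)-\chi(s)$ is $0$ or $1$. So by \eqref{gauss} the integral of this
factor against $\gamma_c(dy)$ is $e^{-(\chi(t)-\chi(s))c\xi\cdot\xi}$,
and therefore
\begin{equation}\label{key}
R_{A+c\chi}f=\int_{\bR^d}S_yR_AS_{-y}f\;\gamma_c(dy).
\end{equation}
The operators $S_y$ commute with $D_l^2$ and preserve $\cD_d$ and
$\|\cdot\|$. Applying \eqref{key} to $D_l^2f$ and using (b), we get
$$
\|D_l^2R_{A+c\chi}f\|\le\sup_y\|D_l^2R_AS_{-y}f\|\le N\|f\|.\qedhere
$$
\end{proof}

The next lemma is needed only for \eqref{e1}. Its first step is that of
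\cite[Lemma 3.3]{KP}, where the method is credited to Safonov. We then
use the classical device of comparing two Taylor polynomials.

\begin{lemma}\label{taylor}
Let $v\in C^2(\bR^d)$ and $[D_l^2v(x+l\,\cdot)]_{C^\alpha(\bR)}\le M$ for
all $x$ and all unit vectors $l$. Then
$[D_{ij}v]_{C^\alpha(\bR^d)}\le10M$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $P_x$ be the Taylor polynomial of $v$ of degree two at $x$. Taylor's
formula on the line through $x$ and $z$ gives
$|v(z)-P_x(z)|\le\frac M2|z-x|^{2+\alpha}$. Put $q=P_x-P_y$ and
$r=|x-y|$. For any unit vector $l$,
$$
|q(x)|\le\tfrac12Mr^{2+\alpha},\qquad
|q(x\pm rl)|\le\tfrac12M(1+2^{2+\alpha})r^{2+\alpha}
\le\tfrac92Mr^{2+\alpha}.
$$
Since $q$ is a quadratic polynomial,
$$
r^2|D_l^2v(x)-D_l^2v(y)|=|q(x+rl)-2q(x)+q(x-rl)|\le10Mr^{2+\alpha}.
$$
Hence the symmetric matrix $D^2v(x)-D^2v(y)$ has operator norm at most
$10Mr^\alpha$, and the same bound holds for its entries.
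\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $A(t)=\int_0^ta(s)\,ds$. By Lemma \ref{solve} the unique solution is
$u=R_Af$. It has bounded $x$-derivatives of all orders, and \eqref{R2}
gives \eqref{e0}.

Put $A_0(t)=t\,ll^*$. The measure $\gamma_{(t-s)ll^*}$ is the
one-dimensional heat kernel on the line $\bR l$. So by \eqref{R2}, for
each $x$ the function $(t,r)\mapsto R_{A_0}f(t,x+rl)$ solves the
one-dimensional heat equation with free term $f(t,x+rl)$, which is in
$\cD_1$. Taking the supremum of \eqref{1H} over $x$, or integrating
\eqref{1L} over $x\in l^\perp$, we find that $A_0$ is admissible.

Since $a\ge I\ge ll^*$, the continuous function $B=A-A_0$ is
nondecreasing. Let $t_j=jT/n$. By $n$ applications of Lemma \ref{jump},
$$
A_n=A_0+\sum_{j=1}^n\big(B(t_j)-B(t_{j-1})\big)\mathbf 1_{[t_j,T]}
$$
is admissible. As $n\to\infty$ we have $A_n\to A$ pointwise. Dominated
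convergence in \eqref{R} then gives $D_l^2R_{A_n}f\to D_l^2R_Af$
pointwise, and $A$ is admissible by (c). This proves \eqref{e2} and
\eqref{e3}. Finally, \eqref{e1} follows from \eqref{e2} and Lemma
\ref{taylor}.
\end{proof}

\begin{remark}
Estimates \eqref{e2} and \eqref{e3} required only $a\ge ll^*$. More
generally, one may start from $A_0(t)=\int_0^ta_0(s)\,ds$ with any
integrable $a_0\ge0$. The same proof shows that an estimate of
$D^2R_{A_0}f$ in terms of $f$, in seminorms satisfying (a)--(c), keeps
its constant when an integrable nonnegative matrix function is added to
$a_0$. For $L_p$ norms with time-dependent weights this is the
perturbation result behind the main theorem of \cite{MMP}. The free
terms used there are piecewise continuous in $t$, a property that $S_y$
preserves.
\end{remark}

\section{General setting}\label{s4}

Let $\cG$ be a commutative group of volume-preserving affine maps of
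$\bR^d$. We write $(g\phi)(x)=\phi(gx)$ and
$(\phi,\psi)=\int\phi\psi\,dx$, so that $(g\phi,g\psi)=(\phi,\psi)$.
Affine maps are regarded as points of a finite-dimensional space, and
$B(\cG)$ is the set of bounded Borel functions $[0,T]\to\cG$. Time is now
written as a subscript, and $\zeta$ always denotes an element of
$C_0^\infty(\bR^d)$.

\begin{assumption}\label{aW}
$W$ is a convex set of Borel functions on $[0,T]\times\bR^d$, all bounded
in absolute value by one constant $K$, with two properties.

(i) If $u\in W$ and $h\in B(\cG)$, then $(t,x)\mapsto u_t(h_tx)$ is in
$W$.

(ii) If $u^k\in W$ and $\lim_k(u^k_t,\zeta)$ exists for all $t$ and
$\zeta$, then there is $w\in W$ such that this limit equals $(w_t,\zeta)$
for all $t$ and $\zeta$.
\end{assumption}

\begin{assumption}\label{aL}
The functions $u_0(x)$ and $f_t(x)$ are bounded and Borel. The linear
operators $L_t$ map $C_0^\infty(\bR^d)$ to bounded Borel functions and
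commute with $\cG$, and each $L_t\zeta(x)$ is measurable and integrable
on $(0,T)\times\bR^d$. To each $h\in B(\cG)$ there corresponds
$u=u[h]\in W$ such that, for all $t$ and $\zeta$,
\begin{equation}\label{weak}
(u_t,\zeta)=(u_0,\zeta)+\int_0^t
\big[(u_s,L_s\zeta)+(h_sf_s,\zeta)\big]\,ds.
\end{equation}
This correspondence is \emph{causal}: $u_t[h]=u_t[h']$ whenever $h=h'$ on
$(0,t)$.
\end{assumption}

These conditions follow from Assumptions 4.1--4.3 of \cite{KP}. There
$W$ is required to be stable under arbitrary expectations, which implies
convexity. Causality follows from the inequality
$$
|u_t[h]-u_t[h']|\le K\int_0^t\sup_x|h_sf_s-h'_sf_s|\,ds
$$
assumed there. Our condition (ii) is their Assumption 4.3, because for
each $t$ the limit is a functional of norm at most $K$ on $L_1$ and so is
given by a function bounded by $K$.

For an affine vector field $\nu$, let $e^{r\nu}$ be its flow. Let $\frN$
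be the set of those $\nu$ for which $e^{r\nu}\in\cG$ for all $r\in\bR$.
For $\nu\in\frN$ put
$$
M_\nu\zeta=\frac{d^2}{dr^2}\,e^{r\nu}\zeta\,\Big|_{r=0}
=\big((\nu x)^iD_i\big)^2\zeta.
$$
This operator is formally self-adjoint, since the flow preserves volume.

\begin{theorem}\label{general}
Let Assumptions \ref{aW} and \ref{aL} hold. For $i=1,\dots,n$ let
$\mu^{(i)}$, $g^{(i)}$, $\lambda^{(i)}$ be bounded Borel functions on
$[0,T]$ with values in $\frN$, $\cG$, $[0,\infty)$ respectively, and put
$$
J_t=\sum_{i=1}^n\big[M_{\mu^{(i)}_t}+\lambda^{(i)}_t(g^{(i)}_t-1)\big].
$$
Then for every $h\in B(\cG)$ some element of $W$ satisfies \eqref{weak}
with $L_s+J_s$ in place of $L_s$.
\end{theorem}

The case $\lambda^{(i)}=0$ gives Theorem 4.9 of \cite{KP}, and the case
$\mu^{(i)}=0$ gives Theorem 4.6.

\section{Proof of Theorem \ref{general}}\label{s5}

We first insert jumps one at a time, as in Lemma \ref{jump}. Write
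$(v_{r-},\zeta)=\lim_{s\uparrow r}(v_s,\zeta)$.

\begin{lemma}\label{jumps}
Let $0<t_1<\dots<t_m\le T$, and let each of the operators
$Q_1,\dots,Q_m$ be a finite convex combination of elements of $\cG$.
Then there is a causal correspondence $h\mapsto v=v[h]\in W$ such that,
for all $t$ and $\zeta$,
\begin{equation}\label{imp}
\begin{split}
(v_t,\zeta)=(u_0,\zeta)&+\int_0^t
\big[(v_s,L_s\zeta)+(h_sf_s,\zeta)\big]\,ds\\
&+\sum_{j:\,t_j\le t}(v_{t_j-},(Q_j-1)\zeta).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$ take $v=u$. Suppose that $v$ has been constructed for the first
$m-1$ jumps. Write $Q_m=\sum_gq_g\,g$, let $\chi=\mathbf 1_{[t_m,T]}$,
and imitate \eqref{key}:
$$
\tilde v_t[h]=\sum_gq_g\,g^{-\chi(t)}v_t[g^{\chi}h].
$$
Then $\tilde v$ is causal, and $\tilde v[h]\in W$ by Assumption
\ref{aW}.

By causality, $v_t[g^\chi h]=v_t[h]$ for $t\le t_m$. Hence
$\tilde v_t[h]=v_t[h]$ for $t<t_m$. Since $(v_t[h],Q_m\zeta)$ is
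continuous at $t_m$, we also have
$$
(\tilde v_{t_m}[h],\zeta)=(v_{t_m}[h],Q_m\zeta)
=(\tilde v_{t_m-}[h],Q_m\zeta),
$$
which is the required jump.

For $t\ge t_m$, write the equation for $v[g^\chi h]$ between the times
$t_m$ and $t$ with the test function $g\zeta$. Use
$L_sg\zeta=gL_s\zeta$ and $(gh_sf_s,g\zeta)=(h_sf_s,\zeta)$, and sum with
the weights $q_g$. For $\tilde v=\tilde v[h]$ the result is
$$
(\tilde v_t,\zeta)-(\tilde v_{t_m},\zeta)=\int_{t_m}^t
\big[(\tilde v_s,L_s\zeta)+(h_sf_s,\zeta)\big]\,ds.
$$
Thus $\tilde v$ satisfies \eqref{imp}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{general}]
The ranges of $\mu^{(i)}$ and $g^{(i)}$ are totally bounded. So for
$k\ge1$ we can choose Borel functions $\mu^{(ik)}$ and $g^{(ik)}$ that
take finitely many values from these ranges and are uniformly within
$1/k$ of $\mu^{(i)}$ and $g^{(i)}$. Put
$$
J^k_t=\sum_{i=1}^n\Big[k^2\big(e^{\mu^{(ik)}_t/k}-2
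+e^{-\mu^{(ik)}_t/k}\big)+\lambda^{(i)}_t\big(g^{(ik)}_t-1\big)\Big].
$$
By Taylor's formula,
$$
k^2(e^{\nu/k}-2+e^{-\nu/k})\zeta
=\int_{-1}^1(1-|r|)\,e^{r\nu/k}M_\nu\zeta\,dr.
$$
Hence the functions $J^k_t\zeta(x)$ are uniformly bounded and converge to
$J_t\zeta(x)$ uniformly in $(t,x)$. They vanish outside a fixed ball,
because a bounded family of volume-preserving affine maps has bounded
inverses. Consequently,
\begin{equation}\label{conv}
\sup_{k,t}\|J^k_t\zeta\|_{L_1}<\infty,\qquad
\sup_t\|J^k_t\zeta-J_t\zeta\|_{L_1}\to0.
\end{equation}

Take a uniform grid $0=t_0<\dots<t_m=T$ whose step $\delta_k$ satisfies
$\delta_k(2nk^2+\sum_i\sup\lambda^{(i)})\le1$. Then each
$$
Q_j=1+\int_{t_{j-1}}^{t_j}J^k_s\,ds
$$
is a finite convex combination of elements of $\cG$. Lemma \ref{jumps}
gives $v^k\in W$ with
\begin{equation}\label{scheme}
\begin{split}
(v^k_t,\zeta)=(u_0,\zeta)&+\int_0^t
\big[(v^k_s,L_s\zeta)+(h_sf_s,\zeta)\big]\,ds\\
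&+\int_0^{\underline t}(v^k_{\overline s-},J^k_s\zeta)\,ds,
\end{split}
\end{equation}
where $\underline t$ is $t$ rounded down to the grid and $\overline s$ is
$s$ rounded up.

By \eqref{conv}, the integrands in \eqref{scheme} are dominated by the
integrable function $K\|L_s\zeta\|_{L_1}+C$, where $C$ does not depend on
$k$ or $s$. So, up to the error $O(\delta_k)$ made by replacing
$\underline t$ with $t$, the right-hand sides form a bounded
equicontinuous sequence of functions of $t$. Apply the Arzel\`a--Ascoli
theorem and a diagonal argument to a countable set of $\zeta$'s dense in
$L_1$. Since $|v^k|\le K$, we obtain a subsequence along which, for every
$\phi\in L_1$, the functions $(v^k_t,\phi)$ converge uniformly on $[0,T]$
to a continuous function of $t$.

By Assumption \ref{aW}(ii) and density, this limit is $(w_t,\phi)$ for
some $w\in W$. Uniform convergence, continuity of the limit, and
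\eqref{conv} give
$(v^k_{\overline s-},J^k_s\zeta)\to(w_s,J_s\zeta)$ for every $s\in(0,T]$.
Dominated convergence in \eqref{scheme} now shows that $w$ satisfies
\eqref{weak} with $L_s+J_s$ in place of $L_s$.
\end{proof}

\end{document}
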